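\documentclass[12pt]{amsart}
\usepackage{typearea,hyperref,amsmath,amssymb}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title[Integral PCF parameters]{Integral postcritically finite parameters without an archimedean hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be an algebraic number for which $z^d+\alpha$ is not postcritically finite (PCF). Benedetto and Ih conjectured that only finitely many PCF parameters are $S$-integral relative to $(\alpha)$. They proved this when no conjugate of $\alpha$ lies on the boundary of the multibrot set. We work without that restriction, in degree $d=p^e$ with $p$ prime and $e<p$. For every $\alpha$ we prove finiteness among the parameters of bounded preperiod or bounded period, which include all hyperbolic centers. If $d=2$, or if $\QQ(\alpha)$ has an unramified place above $p$, we prove finiteness among all PCF parameters: unconditionally when $\alpha$ is non-integral and satisfies a congruence condition at $p$, and in general under the $abc$ conjecture. In particular, $abc$ implies the whole quadratic case of the conjecture.
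\end{abstract}

\maketitle

\section{Introduction}

A rational function is \emph{postcritically finite}, or PCF, if each of its critical points has a finite forward orbit. For the unicritical polynomial $f_c(z):=z^d+c$, this is a condition on the orbit of $0$ alone. The parameters $c$ satisfying it are algebraic integers, and they are regarded as the special points of the family, in analogy with torsion points. Baker, Ih, and Rumely \cite{BIR} showed that only finitely many torsion points of the multiplicative group or of an elliptic curve are integral relative to a given non-torsion point. This paper concerns the corresponding question for PCF parameters.

The following notation is in force throughout.
\begin{tabbing}
\hspace{6mm} \= \hspace{15mm} \= \kill
\> $k$ \> a number field, with algebraic closure $\kbar$ and set of places $M_k$ \\
\> $S$ \> a finite set of places of $k$ containing the archimedean ones \\
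\> $N_v$ \> the local degree of $v\in M_k$ over $\QQ$ \\
\> $h$ \> the absolute logarithmic Weil height \\
\> $\MM$ \> the multibrot set $\{c\in\CC : (f_c^j(0))_{j\geq 0} \text{ is bounded}\}$.
\end{tabbing}
A point $c\in\kbar$ is \emph{$S$-integral relative to $(\alpha)$} if, at each place outside $S$, no $k$-conjugate of $c$ has the same reduction in $\mathbb{P}^1$ as a $k$-conjugate of $\alpha$.

\begin{conj}[{Benedetto--Ih \cite[Conjecture~1.2]{BI}}]\label{conj}
Let $d\geq 2$, and let $\alpha\in\kbar$ be a parameter that is not PCF. Then only finitely many PCF parameters are $S$-integral relative to $(\alpha)$.
\end{conj}

Benedetto and Ih \cite[Theorem~1.1]{BI} proved this when no complex conjugate of $\alpha$ over $\QQ$ lies on $\partial\MM$. The quantitative results of Padhy and Rout \cite{PR} make the same assumption. Our main result imposes no condition at the archimedean places.

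\begin{thm}\label{thm:main}
Let $d=p^e$ with $p$ prime and $1\leq e<p$, and let $\alpha\in\kbar$ be a parameter that is not PCF. Assume that $d=2$, or that some place of $\QQ(\alpha)$ above $p$ is unramified. Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $\alpha$ is not an algebraic integer, and $|\alpha^d+\alpha|_v\neq 1$ for each place $v\mid p$ of $\QQ(\alpha)$;
\item[(b)] the $abc$ conjecture is true for the field $\QQ(\alpha,\zeta_d)$, where $\zeta_d$ is a primitive $d$-th root of unity.
\end{enumerate}
Then only finitely many PCF parameters are $S$-integral relative to $(\alpha)$.
\end{thm}

For $d=2$, part~(a) covers every non-integral element of every number field in which $2$ splits completely. It also covers every parabolic parameter, because a cycle whose multiplier is a root of unity forces $|\alpha|_v>1$ for all $v\mid 2$. All parabolic parameters lie on $\partial\MM$. Part~(b) shows that $abc$ implies Conjecture~\ref{conj} for $d=2$ and all $\alpha$. A proof of $abc$ over number fields has been announced by OpenAI. We know of it only through its use in \cite[Section~5]{H10} and have not checked it, so we keep (b) as a hypothesis.

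Our second result is unconditional and applies to every $\alpha$.

\begin{thm}\label{thm:bounded}
Let $d=p^e$ with $p$ prime and $1\leq e<p$, let $\alpha\in\kbar$ be a parameter that is not PCF, and let $B\geq 0$. Among the PCF parameters whose critical orbit has preperiod at most $B$ or period at most $B$, only finitely many are $S$-integral relative to $(\alpha)$.
\end{thm}

These theorems do not settle Conjecture~\ref{conj} in full; Section~\ref{sec:open} lists what remains.

The strategy is as follows. The argument of \cite{BIR,BI} can fail only if some conjugate of a PCF parameter $c$ is extremely close to $\alpha$. Diophantine approximation controls all the roots of a critical orbit relation together, as in \cite{Sil,ST}. To pass to a single Galois orbit, we must show that the orbit is large. We do this on the curve of $n$-cycles of the family $f_c$. That curve is irreducible, but $p$-adically it contains many disjoint disks of radius greater than $1$. The conjugates of the postcritical cycle are crowded into these disks, and an interpolation determinant, in the style of Laurent \cite{Lau} and Bost \cite{Bost}, shows that they must occupy many of them.

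When the period and preperiod are both large, this gives an irreducibility statement, so that integrality becomes an explicit equation in the critical orbit of $f_\alpha$. We rule that equation out either with a $p$-adic logarithm or with $abc$. The latter step is related to the conditional results on primitive divisors in \cite{GNT,GrNT}.

Section~\ref{sec:prelim} contains the local preliminaries. Sections~\ref{sec:mis} and~\ref{sec:gle} bound Galois orbits from below. Section~\ref{sec:log} extends the logarithmic equidistribution theorem of \cite{BI} to points of $\partial\MM$, and Section~\ref{sec:finite} proves Theorems~\ref{thm:main} and~\ref{thm:bounded}.

\section{PCF parameters and periodic cycles}\label{sec:prelim}

From now on $d=p^e$ with $1\leq e<p$. We fix an embedding $\overline{\QQ}\subset\CC_p$, normalize $|p|_p=1/p$, and denote reduction by a bar. The letter $C$ denotes a positive constant that may change from line to line.

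\subsection{Gleason and Misiurewicz parameters}
Put $a_j:=f_c^j(0)\in\ZZ[c]$, which is monic of degree $d^{j-1}$ for $j\geq 1$. Let $c$ be a PCF parameter whose critical orbit ends in a cycle of exact period $n$. If $0$ lies on this cycle, then $c$ is a \emph{Gleason parameter}, and we set $m=0$. Otherwise, let $a_{m+1}(c)$ be the first periodic point of the orbit. Then $m\geq 1$, and $a_{m+n}(c)=\zeta a_m(c)\neq 0$ for a $d$-th root of unity $\zeta\neq 1$. We call $c$ a \emph{Misiurewicz parameter of type $(m,n,\zeta)$}.

Set $\delta=1$ if $n\mid m$ and $\delta=0$ otherwise. With $\mu$ the M\"obius function, define
\begin{equation}\label{eq:polys}
\Gamma_n:=\prod_{\ell\mid n}a_\ell^{\mu(n/\ell)},\qquad
F_{m,n,\zeta}:=a_{m+n}-\zeta a_m,\qquad
P_{m,n,\zeta}:=\Gamma_n^{-\delta}\prod_{\ell\mid n}F_{m,\ell,\zeta}^{\mu(n/\ell)}.
\end{equation}
These are monic polynomials whose roots are simple and PCF. The roots of $\Gamma_n$ are the Gleason parameters of period $n$, and those of $P_{m,n,\zeta}$ are the parameters of type $(m,n,\zeta)$; see \cite{Buff} and \cite[Section~3]{BEK}. The degree $\nu:=\deg\Gamma_n$ satisfies $\nu\geq d^{n-1}/2$, and $\nu\sim d^{n-1}$ as $n\to\infty$. We have $\deg P_{m,n,\zeta}=(d^m-\delta)\nu$. Note also that $\bar a_n(x)=x+x^d+\cdots+x^{d^{n-1}}$ is separable.

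The next lemma is a local form of the Eisenstein argument of Goksel \cite{Gok} and of Buff, Epstein, and Koch \cite{BEK}.

\begin{lemma}\label{lem:cluster}
Let $c$ have type $(m,n,\zeta)$, where $\zeta$ has order $p^t$, and put $E:=\varphi(p^t)(d^m-\delta)$. Then $\bar c$ is a root of $\bar\Gamma_n$. The residue class of $c$ contains exactly $E$ parameters of type $(m,n,\zeta')$ with $\zeta'$ of order $p^t$, and they form one orbit of the inertia group of $\QQ_p$.
\end{lemma}

\begin{proof}
The reduction of $f_c$ is injective, so $0$ is periodic for it. The map $f_c$ strictly decreases distances inside each residue class, so no class contains two periodic points. Hence the period of $0$ for the reduced map is $n$. Thus $\bar\Gamma_n(\bar c)=0$ and $0<|a_n(c)|_p<1$. Since $a_{jn}\equiv a_n \pmod{a_n^d}$, we also have $|a_m(c)|_p=|a_n(c)|_p^{\delta}$.

Now $f_c^m(z)-f_c^m(0)\in z^{d^m}+pz^d\,\ZZ[c,z]$, and its value at $z=a_n(c)$ is $(\zeta-1)a_m(c)$. Therefore $|a_n(c)|_p^{d^m-\delta}=|\zeta-1|_p$, that is, $|a_n(c)|_p=p^{-1/E}$. So the inertia orbit of $c$ has at least $E$ elements. On the other hand, $F_{m,n,\zeta'}$ reduces to $\bar a_n^{\,d^m}$. It therefore has $d^m$ roots in the class of $c$, one of which is a Gleason parameter if $\delta=1$.
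\end{proof}

\subsection{The Green's function}
For $v\in M_k$, put $G_v(c):=\lim_j d^{1-j}\log^+|a_j(c)|_v$. If $\alpha\in k$ is not PCF, then $\sum_v N_vG_v(\alpha)>0$, and $h(a_j(\alpha))\asymp d^j$ for large $j$. Over $\CC$ we write $G$ for this function and $\mu_\MM$ for the bifurcation measure, so that $G(\alpha)=\int\log|x-\alpha|\,d\mu_\MM(x)$; see \cite[Section~2]{BI}. The function $G$ vanishes on $\MM$, and it is H\"older continuous because it is the Green's function of a continuum. Moreover, $\MM$ lies in the disk $|c|\leq 2^{1/(d-1)}$.

Finite sets of PCF parameters that are Galois-stable over $k$ become equidistributed for $\mu_\MM$ as their size grows. More precisely, let $\Omega$ be such a set, stable over $\QQ$ and of size $D\geq2$, and let $\psi$ be a compactly supported Lipschitz function. Then by \cite[Th\'eor\`eme~5]{FRL},
\begin{equation}\label{eq:frl}
\Big|\frac1D\sum_{x\in\Omega}\psi(x)-\int\psi\,d\mu_\MM\Big|
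\leq C\Big(\frac{\log D}{D}\Big)^{1/2}\big(\sup|\psi|+\operatorname{Lip}\psi\big).
\end{equation}

As in \cite{BR}, we replace the powers of $c$ by a dynamical basis. If $j=\sum j_id^i$ in base $d$, then $g_j:=\prod_i a_{i+1}^{j_i}\in\ZZ[c]$ is monic of degree $j$. For $c$ in a bounded subset of $\CC$ we have $\log|a_{i+1}(c)|\leq d^iG(c)+C$, and hence
\begin{equation}\label{eq:basis}
|g_j(c)|\leq (j+1)^C\exp\big(jG(c)\big).
\end{equation}

\subsection{The curve of $n$-cycles}
Give $\AAA^n$ coordinates $z_i$ indexed by $i\in\ZZ/n\ZZ$. Let $Y\subseteq\AAA^n$ be the curve on which $z_{i+1}-z_i^d$ is independent of $i$, and call this common value $c$. The map $(c,z_0)$ identifies $Y$ with the plane curve
\[ \Phi(c,z):=f_c^n(z)-z=0. \]
Using $z_i^d=z_{i+1}-c$, we see that on $Y$ the polynomials of degree at most $L$ in the $z_i$ are spanned by
\begin{equation}\label{eq:span}
g_j(c)\prod_i z_i^{e_i},\qquad 0\leq e_i<d,\quad dj+\sum_i e_i\leq L.
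\end{equation}
Let $Y^*\subseteq Y$ be the closure of the set of points of exact period $n$. It is geometrically irreducible \cite{Bou,Mor}. The function $c$ has degree $d\nu$ on $Y^*$, and $|z_i|^d\sim|c|$ at infinity. So $Y^*$ has degree $\nu$ in $\AAA^n$.

A PCF parameter $c$ of period $n$ gives $n$ points
\[ y_j(c):=(a_{j+i}(c))_{0\leq i<n}\in Y^*, \qquad j>m. \]
They are smooth points of $Y$, because the partial derivative $\Phi_c$ is congruent to $1$ modulo $p$. Put
\[ \rho:=p^{1/(d-d/p)}. \]

\begin{lemma}\label{lem:disk}
For each root $\xi$ of $\bar a_n$, there is an analytic map $U_\xi\colon t\mapsto(z_i(t))_i$ from the disk $|t|_p<\rho$ to $Y$, with $z_0(t)=t$ and $|z_i(t)-t|_p\leq 1$. Its image contains $y_j(c)$ whenever $\bar c^{\,d^j}=\xi$.
\end{lemma}

\begin{proof}
Fix $1\leq r<\rho$. If $0<i<d$ and $p^{e-u}$ exactly divides $i$, then $|\binom di|_p=p^{-u}$ and $d-i\leq d(1-p^{-u})\leq u(d-d/p)$. Hence $|\binom di|_p\,r^{d-i}<1$.

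We work over the Banach ring of power series converging on $|t|_p\leq r$. With $w$ an indeterminate, put $z_0=t$, $z_1=t+w$, $c=z_1-z_0^d$, and $z_{i+1}=z_i^d+c$. By induction and the binomial estimate, $z_{i+1}-z_i\equiv w^{d^i}$ modulo polynomials in $w$ whose coefficients have norm less than $1$. So $z_n-z_0\equiv a_n(w)$. By Hensel's lemma, $z_n-z_0$ has a unique root $w(t)$ reducing to $\xi$. Uniqueness shows that $w(t)$ does not depend on $r$. It also shows that the resulting map passes through every integral point of $Y$ at which $z_1-z_0$ reduces to $\xi$. Finally, $a_{j+1}-a_j\equiv c^{d^j}\pmod p$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $A$ be a set of roots of $\bar a_n$. Consider an $R\times R$ matrix whose columns are indexed by polynomials in $\ZZ[z_0,\ldots,z_{n-1}]$ of degree at most $L$. Suppose each row is obtained by composing with some $U_\xi$, $\xi\in A$, and taking a Taylor coefficient at a point with $|t|_p\leq 1$. If $s:=R/|A|-L-1\geq0$, then the determinant $\Delta$ satisfies
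\[ \log|\Delta|_p\leq-\tfrac12|A|\,s^2\log\rho. \]
\end{lemma}

\begin{proof}
If $g$ is one of the polynomials, then by Lemma~\ref{lem:disk} the coefficient $b_{\xi,j}(g)$ of $t^j$ in $g\circ U_\xi$ has absolute value at most $\rho^{-\max\{0,j-L\}}$. Each row is a convergent integral combination of the rows $b_{\xi,j}$. So $|\Delta|_p$ is bounded by the largest determinant formed from $R$ distinct rows $b_{\xi,j}$. At least $|A|s$ of those rows have $j>L$, and among them the $i$-th smallest value of $j-L$ is at least $i/|A|$.
\end{proof}

\section{Galois orbits of Misiurewicz parameters}\label{sec:mis}

\begin{thm}\label{thm:mis}
\textup{(a)} There is a constant $C=C(d)$ such that $[\QQ(c):\QQ]\geq d^{m+n}/C$ for every parameter $c$ of type $(m,n,\zeta)$.

\textup{(b)} Suppose that $k$ has an unramified place above $p$, or that $d=2$. Then $P_{m,n,\zeta}$ is irreducible over $k(\zeta)$ whenever $m$ and $n$ are both sufficiently large.
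\end{thm}

For $x\in\MM$, let $r(x)\geq1$ be the solution of $r^d-r=|x|$. Every periodic point of $f_x$ has modulus at most $r(x)$, and $d\,r(x)^{d-1}\leq 2d$, with equality only if $|x|=2^{1/(d-1)}$. For a PCF parameter $c$, let $\lambda(c)\leq\log 2d$ be the mean of $\log(d\,r(x)^{d-1})$ over the conjugates $x\in\CC$ of $c$ over $\QQ$.

\begin{lemma}\label{lem:key}
Suppose that $k$ has an unramified place $v\mid p$. Let $c$ and $E$ be as in Lemma~\ref{lem:cluster}, and write $[k(c):k]=\theta E\nu$. Then for every $\eps>0$,
\begin{equation}\label{eq:key}
E\Big(\frac{(1-\theta)^2\log\rho}{[k:\QQ]}-2\eps\Big)\leq\lambda(c)+\eps+\frac{\log(n/\eta)}{n},
\end{equation}
where $0<\eta<1$ depends only on $d$ and $\eps$.
\end{lemma}

\begin{proof}
We may assume that our embedding into $\CC_p$ induces $v$. Let $\Omega$ be the set of $k$-conjugates of $c$, and let $A$ be its reduction. Inertia fixes $k$, so Lemma~\ref{lem:cluster} gives $|\Omega|=E|A|$ and $\theta=|A|/\nu\leq1$. We may assume $\theta<1$. The set $A$ is stable under $x\mapsto x^{d^{N_v}}$. Let $J$ consist of $\lceil n/N_v\rceil$ consecutive multiples of $N_v$, all greater than $m$, and put
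\[ \calY:=\{y_j(x): x\in\Omega,\ j\in J\}. \]
This set is Galois-stable over $k$, has $E|A||J|$ elements, and lies in the images of the $U_\xi$ with $\xi\in A$.

Let $T\to\infty$ with all other data fixed, and put $R:=T|\calY|$. Apply Riemann--Roch to the projective closure of the irreducible curve $Y^*$. It gives an $L=R/\nu+O(1)$ such that the polynomials of degree at most $L$ realize all jets of order less than $T$ along $\calY$. So we can choose $R$ of the functions \eqref{eq:span} whose first $T$ Taylor coefficients at the points of $\calY$ form a matrix with determinant $\Delta\neq0$. Here we expand at $y\in\calY$ in a local parameter $s$ for which $\partial/\partial s$ agrees at $y$ with the vector field
\[ V:=\Phi_z\,\partial/\partial c-\Phi_c\,\partial/\partial z . \]
Another choice of such parameters changes the rows by a unipotent transformation. Hence $\Delta$ does not depend on the choice, and $\Delta^2\in k^\times$. We now bound $\Delta$ at each place $w$ of $k$.

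\textbf{Case 1}: $w$ is non-archimedean. At $y=(c_0,z_0)$, let $\gamma$ be the larger of $\Phi_c(y)$ and $\Phi_z(y)$ in absolute value. The polynomial $\gamma^{-2}\Phi(c_0+\gamma X_1,z_0+\gamma X_2)$ has integral coefficients, and one of its linear coefficients is $1$. So on the curve, one of $X_1,X_2$ is an integral power series in the other. Up to sign, that other variable is a parameter of the required kind. Hence $|\Delta|_w\leq1$.

\textbf{Case 2}: $w=v$. The parameter $t-z_0(y)$ is of the required kind up to the unit factor $-\Phi_c(y)$. We have $R/|A|=TE|J|$ and $L=\theta TE|J|+O(1)$. So Lemma~\ref{lem:det} gives
\[ \log|\Delta|_v\leq-\tfrac12RT\,E|J|(1-\theta)^2\log\rho+O(T). \]

\textbf{Case 3}: $w$ is archimedean. Consider the vector field on $\CC^n$ given by
\[ \dot z_i=-\sum_{b=0}^{n-1}\ \prod_{j=1}^{b}d\,z_{i-j}^{d-1}. \]
It satisfies $\dot z_{i+1}-dz_i^{d-1}\dot z_i=\prod_j(dz_j^{d-1})-1$ for every $i$. So its flow preserves $Y$, and it restricts to $V$. On the polydisk of radius $\eta$ about $y=y_j(x)$, its components are bounded by $n(d(r(x)+\eta)^{d-1})^n$. The flow starting at $y$ therefore stays in that polydisk for complex times
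\[ |s|<s_y:=\frac{\eta}{n}\big(d(r(x)+\eta)^{d-1}\big)^{-n}, \]
and we use $s$ as the parameter. Choose $\eta<\eps/d$ so small that $G(c)\leq\eps$ on all such polydisks. By \eqref{eq:basis} and Cauchy's estimates,
\[ \log|\Delta|_w\leq\eps RL+\tfrac12T^2\sum_{y\in\calY}\log(1/s_y)+o(T^2). \]

Insert these bounds in the product formula, divide by $[k:\QQ]\,nRT/2$, and let $T\to\infty$. Since $N_v|J|\geq n$ and $L\leq TEn+O(1)$, we obtain \eqref{eq:key}.
\end{proof}

To allow arbitrary fields when $d=2$, we need one more lemma.

\begin{lemma}\label{lem:mult}
Let $d=2$, let $\ell$ be an odd prime, and let $F$ be the image of $a_{m+n}+a_m$ in $\FF_\ell[c]$. Then $\deg\gcd(F,F')=o(\deg F)$ as $n\to\infty$, uniformly in $m\geq1$.
\end{lemma}

\begin{proof}
Put $K=\FF_\ell(c)$ and $f=f_c$. We first show that the points $(a_i,a_i')$, $i\geq1$, are Zariski dense in $\AAA^2$ over $\overline K$. If not, then their closure, with isolated points removed, is a curve $Z$ with no vertical component. It is mapped into itself by $(z,w)\mapsto(f(z),2zw+1)$. For general $z$, this map takes the fiber of $Z$ over $z$ bijectively to the fiber over $f(z)$.

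Suppose the general fiber has at least two points. Then some power of the product of their differences is a rational function $u\neq0$ with $u(f(z))=(2z)^bu(z)$, where $b>0$. For $z\neq0$, the orders of $u$ at $z$ and at $f(z)$ agree. Both the forward orbit of $c$ and the backward orbit of $0$ are infinite, so $u$ has order zero at $c$ and at $0$. This contradicts the equation at $z=0$.

Suppose instead that the general fiber is one point. Then $Z$ is given by $w^q=u(z)$, with $q$ a power of $\ell$ and $u$ rational, and $u(f(z))=2z^qu(z)+1$. A finite pole of $u$ would produce poles along its whole backward orbit, so $u$ is a nonzero polynomial. Comparing leading coefficients gives $1=2$. This proves the density.

Now fix an even integer $j$, and put $s=2^{j/2}$, $x=a_{m+n-j}$, and $\Theta=f^j(z)+a_m$. Then $F=\Theta(x)$ and $F'=\Theta_z(x)x'+\Theta_c(x)$. Let $I$ be the ideal $(\Theta,\Theta_zw+\Theta_c)$ of $\FF_\ell[c,z,w]$. The resultant $\varrho$ of $\Theta$ and $\Theta_z$ is nonzero, because $-a_m$ is not one of the critical values $a_1,\ldots,a_j$ of $f^j$. Modulo $I$, each $\varrho^sz^aw^b$ with $0\leq a,b\leq s$ is a polynomial in $z$ of degree less than $2^j$ whose coefficients have degree $O_j(2^m)$. Since $(s+1)^2>2^j$, Cramer's rule gives a nonzero $Q\in I$ of degree at most $s$ in each of $z$ and $w$, and of degree $O_j(2^m)$ in $c$. So $\gcd(F,F')$ divides $Q(x,x')$, which has degree at most $(2^{1-j/2}+o(1))\deg F$.

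As $j$ is arbitrary, it remains to show that $Q(x,x')\neq0$ for large $n$. By the density, $Q(a_i,a_i')\neq0$ for some $i$ bounded in terms of $j$ and $\ell$. This polynomial has degree $O_{j,\ell}(2^m)$. Since $x\equiv a_i\pmod{a_{m+n-j-i}^2}$, it is congruent to $Q(x,x')$ modulo $a_{m+n-j-i}$, whose degree is larger when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
(a) Take $k=\QQ$. Since $E\nu\geq d^{m+n-1}/4$, we must rule out a sequence of parameters with $\theta\to0$. Along such a sequence $n\to\infty$, because $\theta\geq1/\nu$. By equidistribution,
\[ \lambda(c)\to\int\log\big(d\,r(x)^{d-1}\big)\,d\mu_\MM(x)<\log2d. \]
The inequality is strict because $\int\log|x|\,d\mu_\MM=G(0)=0$, so that $\mu_\MM$ is not supported on the circle $|x|=2^{1/(d-1)}$. On the other hand, for $n\geq2$ we have $E\geq(p-1)d$, and so
\begin{equation}\label{eq:margin}
(p-1)d\log\rho=p\log p\geq(e+1)\log p\geq\log2d
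\end{equation}
contradicts \eqref{eq:key} for small $\eps$.

(b) Suppose first that $k$ has an unramified place above $p$. Fix $\eps<\log\rho/(8[k:\QQ])$. The right side of \eqref{eq:key} is bounded, while $E\to\infty$ with $m$. So $\theta>1/2$ for large $m$. There are $E\nu$ parameters of type $(m,n,\zeta')$ with $\zeta'$ conjugate to $\zeta$ over $\QQ$, and each Galois orbit over $k$ contains more than half of them. Hence they form one orbit, and $P_{m,n,\zeta}$ is irreducible over $k(\zeta)$.

Now let $d=2$, with $k$ Galois over $\QQ$ without loss of generality. Let $c$ be a root of $P=P_{m,n,-1}$, and put $F=F_{m,n,-1}$. For large $m$ we know that $P$ is irreducible over $\QQ$. So it suffices to show that $k':=k\cap\QQ(c)$ has degree $g=1$.

If an odd prime $\ell$ ramifies in $k'$, then the residue degrees of the primes of $\QQ(c)$ above $\ell$ have sum at most $(1-1/g)\deg P$. This sum bounds the number of distinct roots of $P$ modulo $\ell$. Hence $\gcd(F,F')$ has degree at least $\deg P/g$ modulo $\ell$. Only finitely many primes ramify in $k$, so Lemma~\ref{lem:mult} excludes this for large $n$.

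At a place above $2$ we have $a_i'(c)\equiv1$ for $i\geq1$, and $a_{m+n-1}(c)\equiv a_{m-1}(c)$. Thus
\[ F'(c)/2=\big(1+a_{m+n-1}a_{m+n-1}'+a_{m-1}a_{m-1}'\big)(c) \]
is a unit there. The different of $\QQ(c)$ divides $F'(c)$. By Lemma~\ref{lem:cluster}, $\QQ(c)/k'$ is ramified above $2$ when $m$ is large. So the different of $k'$ is a proper divisor of $2$, and $|\operatorname{disc}k'|\leq2^{g-1}$. Minkowski's lower bound $(\pi/4)^g(g^g/g!)^2$ exceeds $2^{g-1}$ for all $g\geq2$. Hence $g=1$.
\end{proof}

\section{Galois orbits of Gleason parameters}\label{sec:gle}

Gleason parameters are unramified at $p$, so the factor $E$ is not available for them. However, a much weaker bound will be enough.

\begin{thm}\label{thm:gle}
If $n$ is sufficiently large, then every Gleason parameter of period $n$ has degree at least $n^{5/4}$ over $\QQ$.
\end{thm}

\begin{proof}
Suppose that $c_0$ has period $n$ and degree $D<n^{5/4}$. Let $\calY$ be the set of the $nD$ points $y_j(x)$, where $x$ is a conjugate of $c_0$.

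\textbf{Step 1}: \emph{the Hilbert function of $\calY$}. Let $H(L)$ be the dimension of the space of functions on $\calY$ given by polynomials of degree at most $L$. Choose a nonzero minor $\Delta$ of size $H=H(L)$ in the matrix of values of the monomials. It is an algebraic integer, and each of its conjugates is a minor of the same kind. Such a minor has complex absolute value at most $H^H2^{LH}$. Its $p$-adic absolute value is bounded by Lemma~\ref{lem:det}, where $A$ is the Frobenius-stable set of the $D$ reductions of the conjugates of $c_0$. Taking the norm of $\Delta$, we find that either $H/D<L+1$ or
\[ D(H/D-L-1)^2\leq CH(L+\log H). \]
Since $H\leq nD$, it follows that $H(L)\leq CDL$ for $L\geq\log n$.

Put $t=\lceil2d\log_2n\rceil$. For $j=\sum j_id^i<n$, the monomial $\prod z_i^{j_i}$ has degree at most $t$. On each of the $D$ cycles in $\calY$, it is a monic polynomial of degree $j$ in $z_0$. So these $n$ monomials give a basis for the functions on each cycle. Consequently, the polynomials of degree at most $L$ that are invariant under the cyclic shift span a space of dimension at most $H(L+t)/n$ on $\calY$.

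Let $W$ be the $\QQ$-vector space of invariant polynomials of degree at most $(d+1)t$, and let $\iota\colon\AAA^n\to W^*$ be the evaluation map. The space $W$ contains $c=\frac1n\sum(z_{i+1}-z_i^d)$, so $\Omega:=\iota(\calY)$ is a Galois orbit of $D$ points. For $j\geq1$, the polynomials of degree at most $j$ on $W^*$ span a space of dimension at most $Bj$ on $\Omega$, where $B=CD(\log n)/n$. In particular $B\geq1$, and our assumption gives $B^3=o(D)$.

\textbf{Step 2}: \emph{$\Omega$ lies on a $\QQ$-irreducible curve $Z\subset W^*$ of degree at most $2B$}. By counting dimensions, any two elements of $W$ satisfy a nonzero relation of degree at most $2B$ on $\Omega$. Choose coordinates $x_1=c,x_2,\ldots$ on $W^*$. We construct a curve $Z_i$ with the stated properties through the projection of $\Omega$ to the first $i$ coordinates, starting from $Z_1=\AAA^1$.

Since $x_1$ takes $D>2B$ values on $\Omega$, it is nonconstant on each geometric component of $Z_i$. So the relation between $x_1$ and $x_{i+1}$ cuts out a curve of degree at most $4B^2$ in $Z_i\times\AAA^1$. Let $Z_{i+1}$ be a $\QQ$-component of it that contains the $D$ points. A general rational linear projection to the plane preserves both the degree of $Z_{i+1}$ and the number of points. The projected points lie on a curve of degree at most $2B$. Since $D>8B^3$, B\'ezout's theorem shows that this curve contains the image of $Z_{i+1}$. Thus $\deg Z_{i+1}\leq2B$.

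By B\'ezout's theorem again, any polynomial of degree less than $D/(2B)$ that vanishes on $\Omega$ also vanishes on $Z$.

\textbf{Step 3}: \emph{lifting $Z$ to $Y$}. Let $\omega\in\CC$ be a primitive $n$-th root of unity. For $\chi\in\ZZ/n\ZZ$, say that a polynomial has weight $\chi$ if the shift multiplies it by $\omega^\chi$. By Step~1, there is a polynomial $u_\chi$ of weight $\chi$ and degree at most $t$ that does not vanish on the cycle of $c_0$. Take $u_0=1$. Write $z_i=\sum_\chi\omega^{i\chi}v_\chi$, where $v_\chi$ is linear of weight $\chi$.

For $g\in W\otimes\CC$, let $[g]$ denote the corresponding linear function on $Z$. Let $\calO$ be the local ring of a complex component of $Z$ at $\iota(y_1(c_0))$. Each $[u_\chi u_{-\chi}]$ is a unit of $\calO$. On the free module $\mathcal B=\bigoplus_\chi\calO\,\tilde u_\chi$, define
\[ \tilde u_\chi\tilde u_\psi:=\frac{[u_\chi u_\psi u_{-\chi-\psi}]}{[u_{\chi+\psi}u_{-\chi-\psi}]}\,\tilde u_{\chi+\psi},
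\qquad
\tilde v_\chi:=\frac{[v_\chi u_{-\chi}]}{[u_\chi u_{-\chi}]}\,\tilde u_\chi . \]
This product is commutative and associative, with identity $\tilde u_0$, and
\[ \tilde v_{\chi_1}\cdots\tilde v_{\chi_d}=\frac{[v_{\chi_1}\cdots v_{\chi_d}u_{-\chi}]}{[u_\chi u_{-\chi}]}\,\tilde u_\chi,
\qquad \chi=\chi_1+\cdots+\chi_d. \]
Indeed, after denominators are cleared, each of these assertions is an identity among the brackets whose degree is bounded in terms of $d$. It holds on $\iota(\AAA^n)$, and hence on $Z$ by Step~2.

The weight $\chi$ part of $z_1-z_0^d$ is $c$ if $\chi=0$, and it vanishes on $Y$ otherwise. In the latter case, its product with $u_{-\chi}$ has bracket zero, again by Step~2. So the elements $\tilde z_i:=\sum_\chi\omega^{i\chi}\tilde v_\chi$ satisfy $\tilde z_{i+1}-\tilde z_i^{\,d}=[c]$. They define a morphism $\Spec\mathcal B\to Y$ over the $c$-line. Its image contains $y_1(c_0)$, as we see by sending each $\tilde u_\chi$ to $u_\chi(y_1(c_0))$.

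The algebra $\mathcal B$ is free of rank $n$ over $\calO$, and $Y^*$ is the only component of $Y$ through $y_1(c_0)$. So some component of $\Spec\mathcal B$ dominates $Y^*$. Comparing degrees over the $c$-line gives $d\nu\leq2Bn$, which is false for large $n$.
\end{proof}

\section{Logarithmic equidistribution at the boundary}\label{sec:log}

For a fixed parameter $\alpha$, we write $x_j:=a_j(\alpha)$ from now on.

\begin{thm}\label{thm:log}
Let $\alpha\in k$ be a parameter that is not PCF, and let $v\in M_k$. Let $c$ run through a sequence of distinct PCF parameters along which $\min\{m,n\}$ is bounded, and let $Q$ be the minimal polynomial of $c$ over $k$. Then
\[ \frac{\log|Q(\alpha)|_v}{\deg Q}\longrightarrow G_v(\alpha). \]
\end{thm}

\begin{proof}
This is \cite[Theorem~3.1 and Lemma~2.1]{BI}, unless $v$ is archimedean and $\alpha\in\partial\MM$. We assume that we are in that case, so $G(\alpha)=0$. We may pass to subsequences freely.

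It suffices to find monic multiples $\tilde Q$ of $Q$, of degree $O(\deg Q)$ and with equidistributed roots, such that
\begin{equation}\label{eq:lower}
\log|\tilde Q(\alpha)|\geq-o(\deg\tilde Q).
\end{equation}
To see this, write $\log|x-\alpha|=\log\max\{r,|x-\alpha|\}-\log^+(r/|x-\alpha|)$. The integral $I(r)$ of the first term against $\mu_\MM$ tends to $0$ with $r$. By \eqref{eq:lower}, the mean of the nonnegative function $\log^+(r/|x-\alpha|)$ over the roots of $\tilde Q$ has upper limit at most $I(r)$. Its mean over the roots of $Q$ then has upper limit $O(I(r))$. Letting $r\to0$ gives the theorem.

\textbf{Case 1}: the parameters are Misiurewicz, with $m$ or $n$ constant. Take $\tilde Q=\prod_{\zeta\neq1}F_{m,n,\zeta}$, which has degree $O(\deg Q)$ by Theorem~\ref{thm:mis}(a). The map $f_\alpha$ has no finite exceptional point. So Silverman's consequence of Roth's theorem \cite[Theorem~E]{Sil} gives $\log|x_j-\beta|\geq-o(d^j)$ for each fixed $\beta\in\overline\QQ$. If $m$ is constant, apply this to $\beta=\zeta x_m$ and $j=m+n$. If $n$ is constant, apply it to the roots $\beta$ of $f_\alpha^n(z)-\zeta z$ and $j=m$. Either way we obtain \eqref{eq:lower}.

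\textbf{Case 2}: the parameters are Gleason. Let $\tilde Q$ be the minimal polynomial of $c$ over $\QQ$, of degree $D$. Let $r_1\leq r_2\leq\cdots$ be the distances from its roots to $\alpha$.

We first show that $\log(1/r_1)\leq Cn$. Compare the $f_\alpha$-orbit of a point $|z|\leq s$ with the critical orbit of the nearest root. This gives $|f_\alpha^n(z)|\leq K^n(s^2+r_1)$ whenever the right side is at most $1$, for a constant $K>1$. If $r_1\leq s^2$ with $s=K^{-n}/4$, then $f_\alpha^n$ maps the disk of radius $s$ into the disk of radius $s/2$. Then $f_\alpha$ has an attracting cycle, which is impossible for $\alpha\in\partial\MM$.

Next, by \eqref{eq:basis} and the H\"older continuity of $G$, there is a constant $b\geq1$ such that $|g_i|\leq D^C$ on $\MM\cup\{|x-\alpha|\leq D^{-b}\}$ for all $i<D$. The values of $g_0,\ldots,g_{D-1}$ at the roots of $\tilde Q$ form a matrix whose determinant is a Vandermonde determinant, of modulus at least $1$. Suppose $r_j\leq D^{-2b}$, and expand the rows of the $j$ nearest roots in Taylor series about $\alpha$. Only terms with $j$ distinct exponents contribute, so $1\leq D^{CD}(r_jD^b)^{j(j-1)/2}$. Thus
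\[ j(j-1)\log(1/r_j)\leq CD\log D. \]
Combining the two bounds and using Theorem~\ref{thm:gle}, we get
\[ \sum_{r_j\leq D^{-2b}}\log(1/r_j)\leq C\big(n+\sqrt{nD\log D}\,\big)=o(D). \]

Since $G$ is H\"older, the $\mu_\MM$-measure of a small disk is at most a fixed positive power of its radius. So by \eqref{eq:frl}, at most $D^{1-\kappa}$ of the $r_j$ are less than $D^{-1/4}$, for some $\kappa>0$. It follows that $\sum_j\log^+(D^{-1/4}/r_j)=o(D)$. Finally, \eqref{eq:frl} gives $\sum_j\log\max\{D^{-1/4},r_j\}\geq-o(D)$. This proves \eqref{eq:lower}.
\end{proof}

\section{Finiteness of integral PCF parameters}\label{sec:finite}

If $c$ is $S$-integral relative to $(\alpha)$, then $c-\alpha$ is a unit away from a fixed finite set of rational primes. We may therefore replace $k$ by any number field containing $\alpha$. After enlarging $S$, the number $\alpha$ is an $S$-integer, and $Q(\alpha)$ is an $S$-unit, where $Q$ is the minimal polynomial of $c$ over $k$.

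\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We follow \cite[Section~4]{BI}. The product formula gives $\sum_{v\in S}N_v\log|Q(\alpha)|_v=0$ for each parameter in question. If there were infinitely many, then Theorem~\ref{thm:log} would give $\sum_{v\in S}N_vG_v(\alpha)=0$. Since $G_v(\alpha)=0$ for $v\notin S$, the parameter $\alpha$ would be PCF.
\end{proof}

Now suppose that Theorem~\ref{thm:main} fails. By Theorem~\ref{thm:bounded}, there is a sequence of $S$-integral parameters of type $(m,n,\zeta)$, with $\zeta$ fixed and $m,n\to\infty$. Take $k=\QQ(\alpha,\zeta)$. By Theorem~\ref{thm:mis}(b) applied to $\QQ(\alpha)$, we may assume that along this sequence
\begin{equation}\label{eq:unit}
P_{m,n,\zeta}(\alpha)\text{ is an $S$-unit.}
\end{equation}

\subsection{The $abc$ conjecture}
For $u\neq0,1$ in a number field $K$, let $\rad(u)$ be the sum of $\log\mathrm{N}\mathfrak p/[K:\QQ]$ over the primes $\mathfrak p$ at which $u$ reduces to $0$, $1$, or $\infty$. The $abc$ conjecture for $K$ asserts that $h(u)\leq(1+\eps)\rad(u)+O_\eps(1)$ for every $\eps>0$.

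\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The polynomial $\Xi=F_{m,n,\zeta}/P_{m,n,\zeta}$ is monic of degree $o(d^{m+n})$, and its roots are PCF. So $h(\Xi(\alpha))=o(d^{m+n})$. Put $y=\zeta x_m-\alpha$, which is nonzero and has height $o(d^{m+n})$, and put $u=x_{m+n-1}^d/y$. Then $u-1=P_{m,n,\zeta}(\alpha)\,\Xi(\alpha)/y$. By \eqref{eq:unit},
\[ \rad(u)\leq h(x_{m+n-1})+o(d^{m+n}),\quad\text{whereas}\quad h(u)=d\,h(x_{m+n-1})+o(d^{m+n}). \]
Since $h(x_{m+n-1})\asymp d^{m+n}$, this contradicts $abc$.
\end{proof}

\subsection{A $p$-adic height}
For the rest of this section, assume hypothesis~(a). Put $b:=\prod_{v\nmid\infty}\max\{1,|\alpha|_v\}^{N_v}$, which is an integer greater than $1$. Let $\log_p$ be the Iwasawa logarithm, whose kernel is generated by the roots of unity and the rational powers of $p$. For monic $Q\in k[x]$ with $Q(\alpha)\neq0$, define
\[ \Lambda(Q):=\deg Q\cdot\log_pb+\sum_{\tau\colon k\hookrightarrow\CC_p}\log_p\tau(Q(\alpha)). \]
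In $p$-adic formulas, $O(d^x)$ denotes a quantity of absolute value at most $C|d|_p^x$.

\begin{lemma}\label{lem:zero}
Along our sequence, $\Lambda(P_{m,n,\zeta})=0$ for all large $m$ and $n$.
\end{lemma}

\begin{proof}
Let $v\in S$ be non-archimedean with $|\alpha|_v\leq1$. Suppose that some $c$ of type $(m,n,\zeta)$ is congruent to $\alpha$ at a place above $v$. We claim that $0$ is periodic for the reduction of $f_\alpha$ if $m$ is large. For $v\mid p$ this is automatic. For $v\nmid p$, the points $a_m(c)$ and $a_{m+n}(c)=\zeta a_m(c)$ reduce to periodic points with the same image. So they are congruent, and hence $a_m(c)\equiv0$.

Let $r_v$ be the period of $0$ for the reduced map. Then $f_c^{r_v}$ strictly decreases distances in the residue class of $0$, and this class meets the postcritical cycle. Hence $n=r_v$, which is false for large $n$.

Together with \eqref{eq:unit}, this shows that $P=P_{m,n,\zeta}$ satisfies $|P(\alpha)|_v=\max\{1,|\alpha|_v\}^{\deg P}$ at every non-archimedean place. So the norm of $P(\alpha)$ is $\pm b^{-\deg P}$.
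\end{proof}

\begin{lemma}\label{lem:expand}
There are $\calL\in\CC_p^\times$ and $0<\kappa<1$ such that
\[ \Lambda(a_j)=\calL d^j+\gamma_j+O(d^{(1+\kappa)j}),\qquad
\Lambda(a_j-\zeta a_m)=\calL d^j+\gamma_{j,m}+O(d^{(1+\kappa)j}). \]
The first formula holds for $j\geq1$, and the second holds uniformly for $j>m$ with $m$ large. The numbers $\gamma_j$ and $\gamma_{j,m}$ depend on $j$ only through its parity.
\end{lemma}

\begin{proof}
We treat each embedding $\tau$ separately, and drop it from the notation.

Suppose $|\alpha|_p\leq1$. Then $|x_2|_p<1$ by hypothesis, and $f_\alpha^2$ is a contraction of the disk $|z|_p\leq|x_2|_p$. Let $z_0$ be its fixed point, and put $z_j=f_\alpha^j(z_0)$. The multiplier $d^2(z_0z_1)^{d-1}$ has absolute value less than $|d|_p^2$. So $x_j=z_j+O(d^{(1+\kappa)j})$ for some $\kappa>0$. Since $\alpha$ is not PCF, no $z_j$ is zero. Since $f_\alpha$ is injective on a cycle, $z_j\neq\zeta z_m$. Thus, within the stated error, $\log_px_j$ equals $\log_pz_j$, and $\log_p(x_j-\zeta x_m)$ equals $\log_p(z_j-\zeta x_m)$.

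Suppose $|\alpha|_p>1$. Then $\log_px_{j+1}-d\log_px_j$ and $\log_p(x_j-\zeta x_m)-\log_px_j$ are doubly exponentially small in $j$. So $\calL_\tau:=\lim d^{-j}\log_px_j$ exists, and both logarithms equal $\calL_\tau d^j$ within the stated error.

This gives the formulas with $\calL=d^{-1}\log_pb+\sum_{\tau\in\mathcal T}\calL_\tau$, where $\mathcal T$ is the set of embeddings of the second kind. If $\mathcal T$ is empty, then $b>1$ is prime to $p$, so $\calL\neq0$.

Suppose that $\mathcal T$ is nonempty and $\calL=0$. We adapt an argument of Nguyen \cite{Ngu}; see also \cite{Xie}. Let $\phi_\tau(z)=z+\cdots$ be the B\"ottcher coordinate of $f_{\tau\alpha}$. It has coefficients in $\tau k$ and converges for large $|z|_p$. For large $j$, put $\beta_j:=\prod_{\tau\in\mathcal T}\phi_\tau(\tau x_j)$. Then $\beta_{j+1}=\beta_j^d$ and $\log_p(b^{d^{j-1}}\beta_j)=d^j\calL=0$. So the $\beta_j$ and the $\tau x_j$ all lie in one number field $K$, which we take to contain each $\tau k$.

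Restrict $j$ to an arithmetic progression along which the Zariski closure of the points $((\tau x_j)_\tau,\beta_j)$ is irreducible. This closure is invariant under an iterate of the product of the maps $f_{\tau\alpha}$ and $z^d$. No $f_{\tau\alpha}$ is conjugate to a power map or to a Chebyshev polynomial up to sign, since those maps are PCF. By Medvedev and Scanlon \cite[Theorem~2.30]{MS}, the closure is therefore a product $X_0\times\AAA^1$. Let $X$ be the closure of the points $w_j:=(1/\tau x_j)_\tau$, and put $g=\dim X\geq1$. Then the points $(w_j,1/\beta_j)$ are dense in $X\times\AAA^1$.

We have $1/\beta_j=\Theta(w_j)$ for a convergent power series $\Theta$ over $K$. The polynomials $Q(w,y)$ over $K$ of degree at most $L$ give $\gg L^{g+1}$ independent functions on $X\times\AAA^1$. Requiring $Q(w,\Theta(w))$ to vanish to order $T$ at the origin of $X$ imposes $O(T^g)$ linear conditions. So we can do this with $Q\neq0$ on $X\times\AAA^1$ and with $T/L$ as large as we wish. The number $Q(w_j,1/\beta_j)\in K$ has height at most $CLd^j+O(1)$, and the logarithm of its $p$-adic absolute value is at most $-Td^j/C+O(1)$. Here $C$ is independent of $L$ and $T$. By Liouville's inequality, this number is zero for all large $j$, contradicting the density.
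\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Write $n=n_0r$, where $r$ is the product of the primes dividing $n$, and put $q=d^{n_0}$. The divisors $\ell$ of $n$ with $\mu(n/\ell)\neq0$ are the numbers $n_0s$ with $s\mid r$. Put
\[ \psi(j):=(\Lambda(a_j)-\gamma_j)/\calL=d^j+O(d^{(1+\kappa)j}). \]
For $n>2$, the sum of $\mu(n/\ell)$ is zero both over the even and over the odd divisors of $n$. So when we apply Lemmas~\ref{lem:zero} and~\ref{lem:expand} to \eqref{eq:polys}, the terms $\gamma$ cancel, leaving
\begin{equation}\label{eq:padic}
\delta\sum_{s\mid r}\mu(s)\psi(n_0s)=d^m\sum_{s\mid r}\mu(s)q^s+O\big(d^{(1+\kappa)(m+n_0)}\big).
\end{equation}
For large $m$, the right side has absolute value $|d^mq|_p\neq0$. Hence $\delta=1$, that is, $n\mid m$. If $n_0$ were large, the left side would have absolute value $|q|_p$. So $n_0$ is bounded, and we may assume it is constant. Write $m=n_0M$, so that $r\mid M$, and let $\Sigma(r)$ denote the left side of \eqref{eq:padic}.

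Fix $s_0$ such that $|\psi(n_0s)|_p=|q|_p^s$ for all $s\geq s_0$. Passing to a subsequence, we may assume that all the $r$ have the same prime factors below $s_0$. Take two terms $(r,M)$ and $(r',M')$, with $M$ large, $M'\geq2M$, and $r'>r>1$. By \eqref{eq:padic},
\begin{equation}\label{eq:diff}
\Sigma(r)-\Sigma(r')=q^M\sum_{s\mid r}\mu(s)q^s+O\big(q^{(1+\kappa)M}\big).
\end{equation}
Let $\ell_0$ be the least prime dividing exactly one of $r$ and $r'$. The left side of \eqref{eq:diff} has absolute value $|q|_p^{\ell_0}$, so $\ell_0=M+1$. In particular, $M$ is even. Since $r\leq M$, it also follows that $r$ divides $r'$, and that all other prime factors of $r'$ exceed $M$.

Thus $r'$ is composite. Starting again from $(r',M')$, we may assume that $r$ itself is composite, so that its least prime factor $\ell_1$ is at most $\sqrt M$. A divisor of $r'$ that does not divide $r$ is either a prime in $(M,2M]$ or is greater than $2M$. Divide \eqref{eq:diff} by $q^M$, and cancel the terms coming from $\ell_0$ and from $s=1$. For large $M$ we obtain
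\[ \sum_{\ell}q^{\ell-M}\equiv\sum_{s\mid r,\ s>1}\mu(s)q^s \pmod{q^{\ell_1+2}}, \]
where $\ell$ runs over the prime factors of $r'$ in $(M+1,2M]$. The exponents on the left are distinct odd integers, each at least $3$.

If $\ell_1=2$, we get $q^2\equiv0\pmod{q^3}$, which is false. If $\ell_1$ is odd, then $r$ is odd, so the right side is congruent to $-q^{\ell_1}$. Then $q^{\ell_1+2}$ divides the positive integer
\[ q^{\ell_1}+\sum_{\ell-M\leq\ell_1}q^{\ell-M}<3q^{\ell_1}, \]
which is also impossible. This contradiction completes the proof.
\end{proof}

\section{Cases left open}\label{sec:open}

The assumption $e<p$ was used only in \eqref{eq:margin}, to ensure that $E\log\rho\geq\log2d$ for $n\geq2$. For an arbitrary prime power $d=p^e$, this inequality still holds if $m\geq2$, since then $E\log\rho\geq p(d-1)\log p$. It also holds if $m=1$ and $\zeta$ has order $p^t>e$, since then $E\log\rho=p^t\log p$. So Theorems~\ref{thm:main} and~\ref{thm:bounded} hold in every prime power degree once we set aside the parameters of type $(1,n,\zeta)$ with $\zeta$ of order at most $e$.

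There are three further gaps between our results and Conjecture~\ref{conj}. First, outside hypothesis~(a), we need $abc$ when $m$ and $n$ are both unbounded, although the proof would work with any constant less than $d$ in place of $1+\eps$. Second, for $d>2$, we have not proved Theorem~\ref{thm:mis}(b) over fields that are ramified at every place above $p$. Third, when $d$ is not a prime power, the map $z\mapsto z^d$ is not additive modulo any prime, so Lemma~\ref{lem:disk} is unavailable and our method gives no bound on Galois orbits.

\end{document}
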